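\documentclass[prl,aps,twocolumn,reprint,floatfix]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Zd}{\mathbb{Z}_{d}}
\newcommand{\Vlog}{V_{\mathrm{log}}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{No-Go Theorems for Logical Clifford Gates from Arbitrary Block Unitaries and Permutations on Qudit Stabilizer Codes}
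\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Recent no-go theorems for the logical Clifford group assume Clifford physical gates. We remove this assumption. For stabilizer codes encoding $k$ qudits of nonsquare dimension, we prove that arbitrary unitaries on fixed blocks of $t<k$ qudits, even with block permutations, cannot realize the full logical Clifford group. In every square dimension they can. In prime dimension, we characterize the realizable groups, find the largest for odd primes, and show that a fraction $\Theta(\sqrt{t/k})$ of logical Clifford gates is realizable on some code.
\end{abstract}

\maketitle

A quantum code is useful for computation only if gates can be applied while the data stay encoded~\cite{shor,gottesman}.
Most architectures rely on logical Clifford gates and obtain the remaining gates from magic states~\cite{bravyikitaev}.
Transversal gates are the cheapest way to act on a code, but they are never universal~\cite{eastinknill}.
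When a code holds several logical qudits, it is natural to ask whether they can at least supply all Clifford gates, possibly with the help of qudit permutations~\cite{sayginel} or of gates on small fixed blocks~\cite{breuckmann}.

Chakraborty and Gottesman answered this question negatively for qubit stabilizer codes with $k\geq2$ logical qubits~\cite{cg}.
Clifford gates on fixed blocks of fewer than $k$ qubits do not suffice, and neither do single-qubit Clifford gates combined with permutations.
Zhan, Ye, and Deng extended both statements to every prime dimension~\cite{zyd}.
For qubits, Koh \textit{et al.} found the largest logical group obtainable from single-qubit Clifford gates and permutations~\cite{koh}, and related works construct and constrain codes in which permutations give all logical CNOT gates~\cite{phantom,morris}.
Reference~\cite{zyd} ends with three questions, concerning the largest group for odd primes, Galois qudits, and non-Clifford physical gates.

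The last question lies outside the methods of Refs.~\cite{cg,zyd}, which represent each physical gate by a symplectic matrix.
A general unitary has no such matrix, and it can preserve the code space without preserving the stabilizer group.
For single-site gates, stabilizers of minimal support restrict the possible unitaries~\cite{rains,vandennest,zeng,chen,wirthmuller,kuehnke}.
For a qubit code of distance at least $2$, for example, each site outside a Bell pair carries only Clifford gates or only gates that preserve one Pauli axis~\cite{wirthmuller,kuehnke}.
On a block of several qudits, Clifford, diagonal, and unconstrained gates can all occur together, and permutations can exchange the subsystems on which they act.

Here we treat arbitrary unitaries on blocks together with arbitrary permutations of the blocks.
Theorem~\ref{thm:nogo} shows that blocks of fewer than $k$ qudits still fail whenever the qudit dimension is not a perfect square, and it contains both theorems of Refs.~\cite{cg,zyd} as special cases.
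Proposition~\ref{prop:tight} shows that the statement is false in every square dimension.
In prime dimension, Theorem~\ref{thm:char} characterizes the realizable logical Clifford groups and shows that non-Clifford physical gates add none.
Theorem~\ref{thm:max} identifies the largest such group for every odd prime and every block size, and Theorem~\ref{thm:frac} shows that most logical Clifford gates cannot be implemented with small blocks on any stabilizer code.
A corollary covers Galois qudits.

\section*{Setup}
Fix an integer $d\geq2$, let $\Zd$ be the integers modulo $d$, and put $\omega=e^{2\pi i/d}$.
From $X|j\rangle=|j+1\rangle$ and $Z|j\rangle=\omega^j|j\rangle$ we form the Pauli operators $W(a|b)=\bigotimes_iX^{a_i}Z^{b_i}$, with labels $(a|b)$ in $V_n=\Zd^{2n}$.
Their multiples by phases are also called Pauli operators.
They obey
\begin{equation}\label{eq:comm}
W(v)W(w)=\omega^{-\langle v,w\rangle}W(w)W(v),
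\end{equation}
where $\langle(a|b),(a'|b')\rangle=a\cdot b'-b\cdot a'$.
A Clifford unitary maps Pauli operators to Pauli operators by conjugation.
Its label map determines it up to a Pauli operator, and the label maps are exactly the elements of the isometry group $\Sp(2n,\Zd)$ of $V_n$~\cite{hostens}.
For prime $d=p$ we write $\Sp(2n,p)$.
A subgroup $I\subseteq V_n$ is isotropic if $I\subseteq I^\perp$, and it is a Lagrangian if $I=I^\perp$.

A stabilizer code is a joint eigenspace of the Pauli operators with labels in an isotropic subgroup $L$.
It encodes $k$ qudits if $\Vlog=L^\perp/L$ is isometric to $V_k$, and we then fix such an isometry.
Partition the physical qudits into blocks of at most $t\geq1$ qudits.
A \emph{$t$-fold automorphism} is a unitary of the form $(U_1\otimes\cdots\otimes U_m)P_\pi$ that preserves the code space, where $P_\pi$ permutes blocks of equal size and $U_j$ is \emph{any} unitary on block $j$.
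These unitaries form a group.
We measure distance in blocks, as the least number of blocks on which a nontrivial logical Pauli operator can be supported.

A subgroup $H\subseteq\Sp(2k,\Zd)$ is \emph{$t$-realizable} if there are a stabilizer code and a partition for which every element of $H$ is the label map of a logical Clifford gate implemented by a $t$-fold automorphism.
A single element is $t$-realizable if the group it generates is.

\section*{Main results}
\textit{Arbitrary gates on permuted blocks.---}Our first theorem places no restriction on the physical gates inside a block, on the length of the code, or on its distance.

\begin{theorem}[General no-go]\label{thm:nogo}
If $d$ is not a perfect square and $t<k$, then the full logical Clifford group $\Sp(2k,\Zd)$ is not $t$-realizable.
\end{theorem}

For prime $d$ and Clifford gates $U_j$, the cases of trivial $\pi$ and of $t=1$ are the two theorems of Ref.~\cite{zyd}.
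The proof avoids classifying the non-Clifford automorphisms.
We entangle the code with a reference system, so that each automorphism becomes a symmetry of a stabilizer state.
We then shrink the state by local Pauli measurements and by discarding entangled pairs, without changing the group induced on the reference.
When no further step is possible, all remaining symmetries are Clifford, and counting Lagrangians gives the obstruction.
Neither hypothesis of the theorem can be weakened.

\begin{proposition}[Tightness]\label{prop:tight}
If $d$ is a perfect square, then for every $k$ the group $\Sp(2k,\Zd)$ is realized by single-qudit Clifford gates and qudit permutations on stabilizer codes of arbitrarily large distance.
For every $d$, it is realized by Clifford $k$-fold automorphisms on codes of arbitrarily large distance.
\end{proposition}

The automorphism no-go theorem therefore fails already for $d=4$.
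The construction starts from an observation of Appleby \textit{et al.}~\cite{appleby}: in a square dimension, the commuting group generated by $X^{\sqrt d}$ and $Z^{\sqrt d}$ is preserved, up to phases, by every Clifford gate.
We implement each gate together with its complex conjugate on a second logical register, and then freeze that register with these operators.
For prime $d$, the second statement follows from the constructions of Refs.~\cite{cg,zyd}.

\textit{Realizable groups.---}Let $d=p$ be prime, and write $\bar V$ for a label space $V$ with its form negated.
Let $E=\bigoplus_jE_j$ be the label space of some blocks of at most $t$ qudits.
We call $H\subseteq\Sp(2k,p)$ \emph{$t$-admissible} if, for some such $E$, a finite group $\Gamma$ mapping onto $H$ acts on $E$ by isometries that permute the $E_j$, in such a way that $\bar V_k\oplus E$ has a $\Gamma$-invariant Lagrangian.
In the language of bilinear forms, $V_k$ and $E$ are equivariantly Witt equivalent~\cite{milnor}.

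\begin{theorem}[Clifford gates suffice]\label{thm:char}
For prime $p$ and $H\subseteq\Sp(2k,p)$, the following are equivalent.
(i) $H$ is $t$-realizable.
(ii) $H$ is $t$-admissible.
(iii) $H$ is realized by Clifford $t$-fold automorphisms on stabilizer codes of arbitrarily large distance.
\end{theorem}

The codes in (iii) may differ from the code in (i).
Thus any restriction on the logical groups of Clifford automorphisms that holds for all stabilizer codes also holds for the logical Clifford gates obtained from arbitrary physical unitaries.
This applies in particular to the qubit maximum of Ref.~\cite{koh}.

\textit{The largest group.---}For $0\leq s\leq k$, let $G_s\subseteq\Sp(2k,p)$ be the stabilizer of an isotropic subspace of dimension $k-s$.
Its order is
\begin{equation}\label{eq:order}
a(k,s)=p^{k^2}\prod_{i=1}^{k-s}(p^i-1)\prod_{i=1}^{s}(p^{2i}-1).
\end{equation}
The group $G_0$ is generated by the diagonal Clifford gates and the gates $|x\rangle\mapsto|Ax\rangle$ with $A\in\GL(k,p)$.

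\begin{theorem}[Largest group]\label{thm:max}
Let $p$ be an odd prime and $t<k$.
The largest order of a $t$-realizable subgroup of $\Sp(2k,p)$ is $\max\{a(k,0),a(k,t)\}$, and every $t$-realizable subgroup of this order is conjugate to $G_0$ or $G_t$.
If $3t+1<2k$, only the conjugates of $G_0$ attain the maximum.
\end{theorem}

The case $t=1$ answers the first question of Ref.~\cite{zyd} and parallels the qubit result of Ref.~\cite{koh}.
Enlarging the blocks does not raise the maximum at all until they contain about $2k/3$ qudits.
This is our only result that uses the classification of finite simple groups.

\textit{Individual gates.---}One might instead design a separate code for each desired gate.
Even this freedom leaves most gates out of reach.

\begin{theorem}[Fraction of gates]\label{thm:frac}
For every prime $p$ and all $t<k$, the fraction $\phi$ of elements of $\Sp(2k,p)$ that are $t$-realizable satisfies
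\[
\tfrac{1}{12}\sqrt{t/k}\;\leq\;\phi\;\leq\;5\sqrt{t/k}.
\]
\end{theorem}

A typical logical Clifford gate therefore needs blocks of size proportional to $k$, whichever stabilizer code is used.

\textit{Galois qudits.---}A Galois qudit of dimension $q=p^m$ has the Pauli operators of $m$ qudits of dimension $p$.
The $\F_q$-linear Clifford gates on $k$ Galois qudits form the subgroup $\Sp(2k,\F_q)$ of $\Sp(2mk,p)$.

\begin{corollary}[Galois qudits]\label{cor:galois}
For every prime power $q$ and all $t<k$, no stabilizer code encoding $k$ Galois qudits realizes $\Sp(2k,\F_q)$ by arbitrary unitaries on fixed blocks of at most $t$ Galois qudits combined with block permutations.
\end{corollary}

The corollary includes square $q$, so on four-level systems the answer depends on whether the Pauli operators are built from $\mathbb{Z}_4$ or from $\F_4$.

\section*{Proofs}
After some preliminaries, we prove the reduction to Clifford gates and deduce the no-go statements.
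We then give the constructions, and finish with Theorems~\ref{thm:max} and~\ref{thm:frac}.

\textit{Pauli systems.---}For composite $d$, measuring part of a qudit can leave a smaller system, so we need slightly more general labels.
A \emph{label group} is a finite $\Zd$-module $V$ with a nondegenerate alternating form with values in $\Zd$.
Its subgroups satisfy $|A||A^\perp|=|V|$ and $A^{\perp\perp}=A$.
A \emph{Pauli system} is a Hilbert space with an operator basis of unitaries $W(v)$, $v\in V$, that obey Eq.~\eqref{eq:comm} and $W(v)W(w)\propto W(v+w)$.
Let $\cA(A)$ be the span of the $W(v)$ with $v\in A$.
We use three standard facts, which follow by expanding operators in this basis.

(F1) The commutant of the algebra $\cA(A)$ is $\cA(A^\perp)$.
Moreover, $\cA(A)\cap\cA(B)=\cA(A\cap B)$, and $\cA(A)$ and $\cA(B)$ generate $\cA(A+B)$.

(F2) For isotropic $I$, the minimal projections of $\cA(I)$ project onto its joint eigenspaces.
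Pauli operators permute these spaces transitively, and $W(v)$ preserves one exactly when $v\in I^\perp$.
Each is a Pauli system with label group $I^\perp/I$.
For a Lagrangian $\Lambda$, each is spanned by one vector, called a stabilizer state.

(F3) If $A$ is nondegenerate, meaning $A\cap A^\perp=0$, the system is a tensor product of Pauli systems with label groups $A$ and $A^\perp$.
A unitary that normalizes $\cA(A)$ factorizes accordingly.
The reduced state of a stabilizer state on the first factor is a linear combination of the $W(s)$ with $s\in\Lambda\cap A$, with all coefficients nonzero.

The next lemma is standard in Witt theory, and a version for product Lagrangians is used in Ref.~\cite{zyd}.

\begin{lemma}[Descent]\label{lem:descent}
If $\Lambda$ is a Lagrangian and $I$ is isotropic, then $((\Lambda\cap I^\perp)+I)/I$ is a Lagrangian of $I^\perp/I$.
It is invariant under all isometries that preserve $\Lambda$ and $I$.
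\end{lemma}

\begin{proof}
The complement of $(\Lambda\cap I^\perp)+I$ is $(\Lambda+I)\cap I^\perp$.
Since $I\subseteq I^\perp$, this equals $(\Lambda\cap I^\perp)+I$.
Invariance is immediate.
\end{proof}

For general $d$, we define $t$-admissibility as above, with $E$ an orthogonal sum of label groups $E_j$ that are each generated by at most $2t$ elements.
This bound passes to subgroups and quotients of $E_j$.
Subgroups of a $t$-admissible group $H$ are $t$-admissible.
By Lemma~\ref{lem:descent}, so is the group that $H$ induces on $I^\perp/I$ for any invariant isotropic $I$.

\textit{Removing non-Clifford gates.---}The following lemma is the main step.
Its proof uses extraction of entangled pairs, as in Ref.~\cite{bfg}, and the minimal-support argument of Refs.~\cite{rains,vandennest}.

\begin{lemma}[Reduction]\label{lem:reduce}
For every $d$, a $t$-realizable group $H\subseteq\Sp(2k,\Zd)$ is $t$-admissible.
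\end{lemma}

\begin{proof}
A \emph{model} of $H$ consists of three things.
The first is a tensor product of Pauli systems, called parties, with label groups $E_0=\bar V_k$ and $E_1,\ldots,E_m$, where each $E_j$ with $j\geq1$ has at most $2t$ generators.
The second is a stabilizer state $\psi$, with Lagrangian $\Lambda$.
The third is a group $\cG$ of unitaries that fix $\psi$ up to a phase.
We require that each $U\in\cG$ maps $\cA(E_j)$ to $\cA(E_{\pi j})$ by conjugation, for a permutation $\pi$ fixing $0$, that $U$ acts on party $0$ as a Clifford gate, and that the resulting label maps on $E_0$ form the group $H$.
Parties of dimension one are discarded.

A model exists.
Take a code that realizes $H$, with its blocks as parties $1,\ldots,m$.
Let party $0$ be the complex conjugate of the code space, and let $\psi$ be the maximally entangled state between it and the code.
This is a stabilizer state with $\Lambda=\{([v],v):v\in L^\perp\}$.
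It is fixed by $U_{\mathrm{log}}^*\otimes U$ whenever $U$ has logical action $U_{\mathrm{log}}$.
Let $U$ range over the automorphisms whose logical action is Clifford with label map in $H$.

Now choose a model of least Hilbert-space dimension.
We may add to $\cG$ the group $S$ of Pauli operators with labels in $\Lambda$, since this does not change $H$.
We show in five steps that $\cG$ consists of Clifford unitaries.
From here on, the indices $i$ and $j$ are at least $1$.
Call a family of subgroups $A_j\subseteq E_j$ \emph{covariant} if $U\cA(A_j)U^\dagger=\cA(A_{\pi j})$ for all $U\in\cG$.
By (F1), the complements $A_j^\perp\cap E_j$ and the radicals $A_j\cap A_j^\perp$ of a covariant family are covariant.

\emph{Step 1: local measurements.}
Let $I=\bigoplus_jI_j$ with $I_j\subseteq E_j$ isotropic, and let $\cQ$ be the set of minimal projections $Q$ of $\cA(I)$ with $Q\psi\neq0$.
We claim that $I=0$ if $\cG$ permutes $\cQ$ by conjugation.

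The sum of an $S$-orbit in $\cQ$ is a projection that commutes with $S$ and does not annihilate $\psi$.
Since $\psi$ spans a joint eigenspace of $S$, this projection fixes $\psi$.
Different orbits give orthogonal projections, so $S$ is transitive on $\cQ$.
Fix $Q\in\cQ$, and let $\cG_Q$ be the subgroup of $\cG$ that commutes with $Q$.
Transitivity gives $\cG=S\cG_Q$, so $\cG_Q$ still induces $H$ on $E_0$.
The projection $Q$ is a product over parties, and by (F2) its range is a tensor product of Pauli systems with label groups $E_0$ and $(I_j^\perp\cap E_j)/I_j$.
Their operator algebras $Q\cA(E_j)Q$ are permuted by $\cG_Q$.
The vector $Q\psi$ is fixed by $\cG_Q$ up to phases, and it is a stabilizer state by Lemma~\ref{lem:descent}.
This is a model of $H$, so minimality forces $I=0$.

We apply the claim twice.
For $I_j=\Lambda\cap E_j$, the only element of $\cQ$ is the product of the support projections of the reduced states of parties $1,\ldots,m$, and it commutes with $\cG$.
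Hence $\Lambda\cap E_j=0$ for all $j$.
For the radicals of a covariant family, $\cG$ normalizes $\cA(I)$ and so permutes $\cQ$.
Hence every covariant family is nondegenerate.

\emph{Step 2: entangled pairs.}
For $i\neq j$, let $\Lambda_{ij}=\Lambda\cap(E_i\oplus E_j)$, and let $D_j^i$ be its projection to $E_j$.
By Step 1, both projections of $\Lambda_{ij}$ are injective.
Let $\rho_{ij}$ be the reduced state of the two parties.
By (F3), the operators $\Tr_i[(O\otimes1)\rho_{ij}]$ span $\cA(D_j^i)$ as $O$ varies.
The family $D_j=\sum_{i\neq j}D_j^i$ is therefore covariant, and hence nondegenerate.

For $i\neq i'$, elements of $\Lambda_{ij}$ and $\Lambda_{i'j}$ are orthogonal and overlap only at $j$, so $D_j^i\perp D_j^{i'}$.
An element of $D_j^i$ that lies in the sum of the other $D_j^{i'}$ is then orthogonal to all of $D_j$, so the sum defining $D_j$ is direct.
It follows that $\Lambda'=\bigoplus_{i<j}\Lambda_{ij}$ and $D=\bigoplus_jD_j$ satisfy $|\Lambda'|^2=|D|$, so $\Lambda'$ is a Lagrangian of $D$.
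Thus $\psi$ is a product across the factors $D$ and $D^\perp$, and its second factor is a stabilizer state by Lemma~\ref{lem:descent}.
Every $U\in\cG$ also factorizes, by (F3).
Discarding the factor $D$ leaves a model of $H$ with label groups $E_0$ and $D_j^\perp\cap E_j$.
Minimality gives $D=0$.
Hence every nonzero element of $\Lambda$ that vanishes on party $0$ involves at least three parties.

\emph{Step 3: the Clifford part.}
Let $N_j$ be the set of $v\in E_j$ such that $UW(v)U^\dagger$ is a Pauli operator for every $U\in\cG$.
These sets are subgroups, and they form a covariant family because $\cG$ is a group.
By Step 1, $E_j=N_j\oplus M_j$ with $M_j=N_j^\perp\cap E_j$, and the family $M_j$ is covariant.
It remains to show that $M=\bigoplus_jM_j$ vanishes.

\emph{Step 4: $\Lambda\cap M=0$.}
For a set $J$ of parties, let $\rho_J$ be the reduced state on the factor $M_J=\bigoplus_{j\in J}M_j$.
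It is maximally mixed exactly when $\Lambda\cap M_J=0$.
Suppose that $\Lambda\cap M\neq0$, and take an inclusion-minimal $J$ with $\Lambda\cap M_J\neq0$.
Then $|J|\geq3$ by Step 2, and the projection $s\mapsto s_j$ is injective on $\Lambda\cap M_J$ for every $j\in J$.
Fix $i\in J$.
The operators $\Tr_i[(O\otimes1)\rho_J]$ span the space
\[
T_{J,i}=\operatorname{span}\Bigl\{\textstyle\bigotimes_{j\in J\setminus\{i\}}W(s_j):s\in\Lambda\cap M_J\Bigr\}.
\]
There are at least two tensor factors here, and in each of them the operators $W(s_j)$ are linearly independent as $s$ varies.
A combination with $r$ nonzero coefficients thus has operator Schmidt rank $r$ between one factor and the rest.
So the only product operators in $T_{J,i}$ are multiples of Pauli operators.

Each $U\in\cG$ maps $\rho_J$ to $\rho_{\pi J}$, so $\pi J$ is also minimal.
Conjugation by $U$ maps $T_{J,i}$ to $T_{\pi J,\pi i}$ and maps product operators to product operators.
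Hence $UW(s_j)U^\dagger$ is a Pauli operator for all $U\in\cG$, $s\in\Lambda\cap M_J$, and $j\in J\setminus\{i\}$.
This gives $s_j\in N_j\cap M_j=0$, which contradicts injectivity.

\emph{Step 5: $M=0$.}
The complement in $M$ of the projection of $\Lambda$ to $M$ is $\Lambda^\perp\cap M=0$, so this projection is onto.
For $v\in M_j$ there is therefore $u\in M^\perp=E_0\oplus\bigoplus_iN_i$ with $W(v)\psi\propto W(u)\psi$.
Applying $U\in\cG$ gives
\[
UW(v)U^\dagger\psi\;\propto\;UW(u)U^\dagger\psi .
\]
Since $UW(u)U^\dagger$ is a Pauli operator, the right side lies in a single joint eigenspace of $S$.
On the left, expand $UW(v)U^\dagger=\sum_{w\in M}c_wW(w)$.
By Step 4 and (F2), the vectors $W(w)\psi$ with $w\in M$ lie in distinct joint eigenspaces of $S$.
So exactly one $c_w$ is nonzero.
As $U$ was arbitrary, $v\in N_j\cap M_j=0$.

Thus $\cG$ consists of Clifford unitaries.
Their label maps form a finite group $\Gamma$ that maps onto $H$, permutes the $E_j$, and preserves $\Lambda$.
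\end{proof}

\textit{Lagrangian obstruction.---}A symplectic space of dimension $2s$ over $\F_p$ has $b_s=\prod_{i=1}^s(p^i+1)$ Lagrangians.
Zsigmondy's theorem gives a prime $\ell$ with $\ord_\ell(p)=2r$ for every $r\geq2$, unless $(p,r)=(2,3)$~\cite{zsigmondy}.
Such a prime exceeds $2r$, divides $p^r+1$, and does not divide $b_{r-1}$.
An element of order $\ell$ in $\Sp(2r,p)$ has an eigenvalue of degree $2r$ over $\F_p$, so it acts irreducibly.
The use of these primes and of invariant Lagrangians comes from Refs.~\cite{cg,zyd}.

\begin{lemma}[$\ell$-subgroups]\label{lem:sylow}
Let $H\subseteq\Sp(2k,p)$ be $t$-admissible, and let $\ell$ be a prime with $\ell\nmid b_t$.
Then every $\ell$-subgroup of $H$ preserves a Lagrangian.
\end{lemma}

\begin{proof}
The subgroup is the image of a Sylow $\ell$-subgroup $Y$ of its preimage in $\Gamma$.
The group $Y$ permutes the subspaces $F=\bigoplus_jF_j$ in which each $F_j$ is a Lagrangian of $E_j$.
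Their number is a product of divisors of $b_t$ and is prime to $\ell$, so $Y$ fixes one of them.
Apply Lemma~\ref{lem:descent} in $\bar V_k\oplus E$ with $I=0\oplus F$.
\end{proof}

\begin{lemma}[Full group]\label{lem:full}
For $t<k$, the group $\Sp(2k,p)$ is not $t$-admissible.
\end{lemma}

\begin{proof}
If $(p,k)\neq(2,3)$, take $\ell$ with $\ord_\ell(p)=2k$.
An element of order $\ell$ exists by Cauchy's theorem and is irreducible, so Lemma~\ref{lem:sylow} excludes it.

For $(p,k)=(2,3)$, write $V_3=\F_8^2$ with the form $\Tr(xy'+x'y)$.
Let $g(x,y)=(\alpha x,\alpha^{-1}y)$ with $\alpha$ of order $7$.
Since $\alpha$ and $\alpha^{-1}$ are not conjugate over $\F_2$, the two coordinate axes are the only $g$-invariant Lagrangians.
The normalizer of the Sylow $7$-subgroup $\langle g\rangle$ permutes them, and it contains the exchange $(x,y)\mapsto(y,x)$.

Suppose that $\Gamma$ and $E$ witness admissibility, and choose a Sylow $7$-subgroup $Y\subseteq\Gamma$ mapping onto $\langle g\rangle$.
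By the Frattini argument, its normalizer maps onto the normalizer of $\langle g\rangle$.
A Sylow $2$-subgroup $Y'$ of the normalizer of $Y$ therefore exchanges the axes, and the group $YY'$ preserves no Lagrangian of $V_3$.
However, $\dim E_j\leq4$ and $7\nmid|\Sp(4,2)|=720$, so the stabilizer of $E_j$ in $YY'$ induces a $2$-group on $E_j$.
It fixes a Lagrangian of $E_j$, because their number is odd.
Choosing one such Lagrangian in each orbit of summands and transporting it by $YY'$ gives an invariant Lagrangian $F$ of $E$.
Descent along $0\oplus F$ then gives an invariant Lagrangian of $V_3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
Suppose that $\Sp(2k,\Zd)$ is $t$-realizable, and take $\Gamma$ and $E$ from Lemma~\ref{lem:reduce}.
Some prime $p$ occurs in $d$ with an odd exponent $2h+1$.
A label group is the orthogonal sum of its primary components, and its Lagrangians split accordingly, so we may keep only the $p$-primary components.

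If a label group $A$ has exponent $p^e$ with $e\geq2$, then $p^{e-1}A$ is a nonzero isotropic subgroup that is respected by all isomorphisms.
Apply Lemma~\ref{lem:descent} to the sum of these subgroups over all such summands of $\bar V_k\oplus\bigoplus_jE_j$, and repeat until every summand is annihilated by $p$.
Each $E_j$ becomes a symplectic space over $\F_p$ of dimension at most $2t$.
The $p$-primary component $A$ of $\bar V_k$ becomes $p^hA/p^{h+1}A\cong\F_p^{2k}$, on which matrices act by reduction modulo $p$.
This reduction is onto $\Sp(2k,p)$, which is generated by the integer symplectic matrices of the Fourier, phase, and SUM gates~\cite{hostens}.
So $\Sp(2k,p)$ is $t$-admissible, contrary to Lemma~\ref{lem:full}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:galois}]
Write $q=p^m$.
The case $m=1$ is Theorem~\ref{thm:nogo}.
Otherwise $mk\geq4$, and there is a prime $\ell$ with $\ord_\ell(p)=2mk$.
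It divides $q^k+1$, so $\Sp(2k,\F_q)$ has an element of order $\ell$, which is irreducible on $\F_p^{2mk}$.
Since $\ell\nmid b_{mt}$, Lemmas~\ref{lem:reduce} and~\ref{lem:sylow} show that this element is not $mt$-realizable.
\end{proof}

\textit{Constructions.---}It is enough to construct label maps that preserve $L$.
Indeed, by (F2), a Clifford unitary with such a label map preserves the code space after a Pauli correction.
If the induced maps preserve an isotropic subgroup $I\subseteq\Vlog$, we may also enlarge $L$ to the preimage of $I$.
We call this \emph{freezing} $I$, and it replaces $\Vlog$ by $I^\perp/I$.
The first paragraph of the next proof is a $\Zd$ counterpart of qubit constructions in Refs.~\cite{phantom,koh}.

\begin{lemma}[Realization]\label{lem:realize}
For every $d$, a subgroup $H\subseteq\Sp(2k,\Zd)$ that preserves a Lagrangian $F$ is realized by single-qudit Clifford gates and qudit permutations.
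\end{lemma}

\begin{proof}
First let $F=\{(0|b):b\in\Zd^k\}$.
Take one physical qudit for each $f\in\Zd^k$, and encode $|x\rangle$ as $\bigotimes_f|f\cdot x\rangle$.
This is the stabilizer code with $L=(0|C^\perp)$, where $C$ is the classical code of all words $(f\cdot x)_f$.
The logical operator $X^a$ is $\bigotimes_fX^{f\cdot a}$, and $Z$ on qudit $f$ is the logical operator $Z^f$.
For invertible $A$, moving qudit $A^{T}f$ to position $f$ implements $|x\rangle\mapsto|Ax\rangle$.
A phase gate on qudit $f$, which maps $X$ to $XZ$ up to a phase and fixes $Z$, induces $(a|b)\mapsto(a|b+ff^{T}a)$.
The matrices $ff^{T}$ with $f=e_i$ and $f=e_i+e_j$ generate all symmetric matrices additively.
These maps therefore generate the stabilizer of $F$ in $\Sp(2k,\Zd)$.

For general $F$, the map
\[
\bigl((a|b),(a'|b')\bigr)\mapsto(a-a',\,b-b'\mid b,\,-a')
\]
is an isometry from $V_k\oplus\bar V_k$ onto $V_{2k}$, and it sends the diagonal to the $Z$-type labels.
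The maps $g\oplus g$ with $g\in H$ preserve the diagonal, so the first case realizes all of them on one code.
Freezing $0\oplus F$ leaves the action of $H$ on $V_k$.
\end{proof}

\begin{lemma}[Distance]\label{lem:distance}
For every $d$, a group realized by Clifford $t$-fold automorphisms is also realized in this way on codes of arbitrarily large distance.
\end{lemma}

\begin{proof}
We build a $\Zd$ analog of the Steane code from the classical quaternion construction of self-dual codes.
By Legendre's three-square theorem, $4d-2=\alpha^2+\beta^2+\gamma^2$ for some integers.
No prime divides all of $\alpha,\beta,\gamma,d$, since it would have to be $2$, and $4\nmid4d-2$.
Let $R$ be the $4\times4$ matrix of multiplication by the quaternion $1+\alpha\mathbf{i}+\beta\mathbf{j}+\gamma\mathbf{k}$.
Then $R^{T}R=-1$ modulo $d$, so $C=\{(x,Rx)\}\subset\Zd^8$ is self-dual.
Each column of $R$ has entries $\pm1,\pm\alpha,\pm\beta,\pm\gamma$, so $Rx$ has weight at least $2$ when $x$ has weight $1$.
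As $R$ is invertible, $C$ has minimum weight at least $3$.

Delete the first coordinate.
Let $C_1$ be the image of $C$, and let $C_0$ be the image of the words that vanish in that coordinate.
Then $C_1\subseteq C_0^\perp$, with equality because $|C_1||C_0|=d^7$.
The deleted coordinate identifies $C_1/C_0$ with $\Zd$, with the negative of the usual product.
So $L=(C_0|C_0)$ defines a seven-qudit code that encodes one qudit with distance at least $2$.
For $s$ copies of this code, the stabilizer labels are $C_0\otimes V_s$.
For every $g\in\Sp(2s,\Zd)$, the map $1\otimes g$ preserves them and induces $g$ on $(C_1/C_0)\otimes V_s$.
Hence every logical Clifford gate on $s$ copies is a product of Clifford gates on seven blocks of $s$ qudits.

Now encode each physical qudit of the given code in the seven-qudit code, and replace each block by the seven corresponding blocks of the same size.
Every Clifford $t$-fold automorphism lifts to one with the same logical action, and the distance at least doubles.
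Repeating this step proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
If $d=c^2$, then $(cV_k)^\perp=\{v:cv=0\}=cV_k$, so $cV_k$ is a Lagrangian.
It is preserved by all of $\Sp(2k,\Zd)$, and Lemmas~\ref{lem:realize} and~\ref{lem:distance} apply.
For the second statement, apply Lemma~\ref{lem:distance} to one block of $k$ unencoded qudits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Clearly (iii) implies (i), and (i) implies (ii) by Lemma~\ref{lem:reduce}.
Assume (ii).
Then $\Gamma$ preserves a Lagrangian of $V_k\oplus\bar E$, so Lemma~\ref{lem:realize} realizes its action on this space with blocks of one qudit.
Adjoin unencoded blocks with label spaces $E_j$, on which $\Gamma$ acts by Clifford gates and block permutations.
The logical label space is now $V_k\oplus\bar E\oplus E$.
Freezing the diagonal of $\bar E\oplus E$ leaves the action of $H$ on $V_k$, and Lemma~\ref{lem:distance} gives (iii).
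\end{proof}

We will use the following special case twice.
Suppose that $H$ preserves an isotropic subspace $I$, and that $E=I^\perp/I$ is an orthogonal sum of invariant subspaces of dimension at most $2t$.
Then $\{(v,[v]):v\in I^\perp\}$ is an invariant Lagrangian of $\bar V_k\oplus E$, so $H$ is $t$-realizable.

\textit{Order bound.---}Let $p$ be odd.
Since $\sum_{i\geq1}p^{-i}\leq\frac12$, every finite product of distinct factors $1-p^{-i}$ exceeds $\frac12$.
In particular,
\begin{equation}\label{eq:siegel}
a(k,0)>\tfrac12\,p^{(3k^2+k)/2}.
\end{equation}

\begin{lemma}[Irreducible subgroups]\label{lem:irred}
If $k\geq2$ and $(p,k)\neq(3,2)$, every irreducible maximal subgroup $K$ of $\Sp(2k,p)$ has $|K|<a(k,0)$.
\end{lemma}

\begin{proof}
By Aschbacher's theorem, $K$ is geometric or is almost simple modulo $\pm1$~\cite{aschbacher}.
Over a field of odd prime order, the irreducible geometric subgroups are the following~\cite{kl,bhr}.

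(a) The groups $\Sp(2j,p)\wr\Sym(r)$ and $\Sp(2j,\F_{p^r}).r$ with $k=jr$ and $r\geq2$, and the tensor-induced groups with $2k=(2j)^r$ and $r\geq3$, of order at most $r!\,|\Sp(2j,p)|^r$.
In each case $jr\leq k$, and the order is below $r!\,p^{(2j^2+j)r}\leq r!\,p^{2k^2/r+k}$.
Moreover, $r!\leq2p^{r(r-2)}\leq2p^{k^2-2k^2/r}$.

(b) The groups $\GL(k,p).2$ and $\GU(k,p).2$, and those of type $\Sp(2j,p)\otimes\Or(r,p)$ with $k=jr$ and $r\geq3$.
Each has order at most $4p^{k^2}$.

(c) Subgroups of $2^{1+2j}.\Or^-(2j,2)$ with $2k=2^j$, of order at most $2^{2j^2+j+2}$.

For $(p,k)\neq(3,2)$, all these orders are at most $2p^{k^2+k}$.
This is less than $a(k,0)$ by Eq.~\eqref{eq:siegel}, because $p^{k(k-1)/2}\geq4$.

For the remaining $K$, Liebeck's theorem states that $K/\{\pm1\}$ has order below $p^{6k}$ or is an alternating or symmetric group of degree at most $2k+2$~\cite{liebeck}.
For $k\geq4$ we have $(2k+2)!\leq3^{k^2+k}$ and $(3k^2+k)/2\geq6k+2$, so Eq.~\eqref{eq:siegel} suffices again.
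For $k=2$ and $k=3$, Tables 8.13 and 8.29 of Ref.~\cite{bhr} show that $K\cong\SL(2,p)$, or that $|K|$ is at most $|2.A_7|=5040$ and $|2.J_2|=1209600$, respectively.
These orders are below $a(2,0)\geq60000$ and $a(3,0)\geq8188128$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
The special case above shows that $G_s$ is $t$-realizable for $s\leq t$.
Let $f(k)=\max_{s\leq\min(t,k)}a(k,s)$.
We prove by induction on $k\geq0$ that a $t$-admissible group $H$ either lies in a conjugate of some $G_s$ with $s\leq t$, or has $|H|<f(k)$.
For $k\leq t$ this holds because $G_k=\Sp(2k,p)$.
Let $k>t$.
Equation~\eqref{eq:order} gives
\begin{equation}\label{eq:rec}
f(k)\geq\kappa_jf(k-j),\qquad\kappa_j=p^{j(2k-j)}\prod_{i=1}^j(p^i-1).
\end{equation}

Suppose first that $H$ preserves an isotropic subspace $I$ of dimension $j\geq1$.
The kernel of its action on $I^\perp/I$ has order at most $\kappa_j$, and the induced group is $t$-admissible.
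If the induced group preserves an isotropic subspace of dimension $k-j-s$ with $s\leq t$, then $H$ lies in a conjugate of $G_s$.
Otherwise induction and Eq.~\eqref{eq:rec} give $|H|<f(k)$.

Suppose next that $H$ is reducible but preserves no nonzero isotropic subspace.
Then all invariant subspaces are nondegenerate, and one of them, $A$, has dimension $2j$ with $0<2j\leq k$.
The kernel of the action on $A$ acts faithfully on $A^\perp$, where it is $t$-admissible by descent along a Lagrangian of $A$.
So $|H|\leq|\Sp(2j,p)|\,f(k-j)$.
This is less than $f(k)$, because $|\Sp(2j,p)|<p^{3j^2}\leq\kappa_j$.

Finally, suppose that $H$ is irreducible.
It is a proper subgroup by Lemma~\ref{lem:full}, so Lemma~\ref{lem:irred} gives $|H|<a(k,0)$ unless $(p,k)=(3,2)$.
In that case $t=1$, and Lemma~\ref{lem:sylow} gives $5\nmid|H|$.
The irreducible maximal subgroups of $\Sp(4,3)$ have orders $1920$, $1440$, and $1152$~\cite{bhr}, so $|H|\leq1152<1296=a(2,0)$.
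This completes the induction.

The ratio $a(k,s+1)/a(k,s)=(p^{2s+2}-1)/(p^{k-s}-1)$ increases strictly with $s$, so the maximum over $0\leq s\leq t$ occurs only at the endpoints.
Lastly, $a(k,t)/a(k,0)<2p^{t(3t+1-2k)/2}$, and the exponent is a negative integer when $3t+1<2k$.
\end{proof}

\textit{Counting gates.---}We use the following theorem of Niemeyer and Praeger~\cite{np}.
Let $\Omega\subseteq\Sp(2k,p)$ be a union of conjugacy classes that contains an element exactly when it contains its semisimple part.
Then the density of $\Omega$ is the average of its densities in the maximal tori $T_w$, where $w$ is a uniformly random signed permutation of $k$ points.
The torus $T_w$ is a direct product over the cycles of $w$, which act on mutually orthogonal summands of $V_k$.
A positive cycle of length $r$ contributes the maps $(\alpha,\alpha^{-1})$, $\alpha\in\F_{p^r}^*$, on a pair of isotropic copies of $\F_{p^r}$.
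A negative cycle of length $r$ contributes the multiplications on $\F_{p^{2r}}$ by elements $\beta$ with $\beta^{p^r+1}=1$.

Let $q_k(t)$ be the probability that $w$ has no negative cycle longer than $t$, with $q_0=1$ and $q_k=0$ for $k<0$.
The probability of having $n_r^\pm$ cycles of length $r$ and sign $\pm$ is
\begin{equation}\label{eq:cycles}
\prod_r\frac{(2r)^{-n_r^+-n_r^-}}{n_r^+!\,n_r^-!}.
\end{equation}

\begin{lemma}[Short negative cycles]\label{lem:cycles}
For all $k,t\geq1$, we have $q_k(t)\leq2\sqrt{t/k}$.
If $t\leq k$, then also $q_k(t)\geq\frac1{12}\sqrt{t/k}$.
\end{lemma}

\begin{proof}
By Eq.~\eqref{eq:cycles}, $\sum_kq_kx^k=(1-x)^{-1/2}h(x)$, where $h(x)=\sum_ih_ix^i=\exp\sum_{r\leq t}x^r/(2r)$.
Logarithmic differentiation gives $2kq_k=\Sigma+\sum_{r\leq t}q_{k-r}$ with $\Sigma=\sum_{j<k}q_j$, so $\Sigma/2\leq kq_k\leq\Sigma$.
Furthermore, $\Sigma=\sum_{i<k}h_i\sigma_{k-i}$, where $\sigma_j=2j\binom{2j}{j}4^{-j}$ is the sum of the first $j$ coefficients of $(1-x)^{-1/2}$.
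Standard estimates give $\sqrt j\leq\sigma_j\leq2\sqrt{j/\pi}$ and $\sqrt t\leq h(1)\leq\sqrt{et}$.
Thus $\Sigma\leq2\sqrt{etk/\pi}<2\sqrt{tk}$.
The probability distribution $h_i/h(1)$ has mean $t/2$.
For $t\leq k$, Markov's inequality gives it mass at least $\frac13$ on $i<3k/4$, so $\Sigma\geq\frac13\sqrt t\sqrt{k/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
For the lower bound, let $\Omega_1$ consist of the $g$ for which every self-reciprocal irreducible factor of the characteristic polynomial with degree above $2t$ has even multiplicity.
We show that each $g\in\Omega_1$ is $t$-realizable.
Let $I$ be a maximal $g$-invariant isotropic subspace.
Every invariant subspace of $E=I^\perp/I$ is nondegenerate, so $E$ is an orthogonal sum of irreducible subspaces, whose characteristic polynomials are irreducible and self-reciprocal.
The polynomials of $g$ on $I$ and on $V_k/I^\perp$ are reciprocal to each other, so self-reciprocal factors have multiplicities of the same parity on $E$ and on $V_k$.

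A summand of dimension $2r>2t$ would therefore have a partner with the same polynomial.
Identify both with $\F_{p^{2r}}$, so that $g$ multiplies by an element $\beta$ with $\bar\beta=\beta^{-1}$, where $\bar x=x^{p^r}$.
Their invariant alternating forms are $\Tr(\gamma_ix\bar y)$ with $\bar\gamma_i=-\gamma_i\neq0$, for $i=1,2$.
The norm onto $\F_{p^r}$ is surjective, so some $\lambda$ satisfies $\lambda\bar\lambda=-\gamma_1/\gamma_2$.
Then $\{(x,\lambda x)\}$ is invariant and isotropic, contrary to the choice of $I$.
All summands thus have dimension at most $2t$, and $g$ is $t$-realizable by the special case of Theorem~\ref{thm:char}.

If all negative cycles of $w$ have length at most $t$, then $T_w\subseteq\Omega_1$, because each positive cycle contributes a polynomial times its reciprocal.
Hence $\phi\geq q_k(t)\geq\frac1{12}\sqrt{t/k}$.

For the upper bound, let $\Omega_2$ consist of the $g$ such that, for every prime $\ell\nmid pb_t$, the Sylow $\ell$-subgroup of $\langle g\rangle$ preserves a Lagrangian.
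This condition depends only on the semisimple part of $g$.
By Lemmas~\ref{lem:reduce} and~\ref{lem:sylow}, every $t$-realizable element lies in $\Omega_2$.
Put $t'=\max(t,3)$, and suppose that $w$ has a unique longest negative cycle, of length $r>t'$.
Take $\ell$ with $\ord_\ell(p)=2r$.
The $\ell$-part of any $g\in T_w$ is trivial on the other negative summands and preserves a Lagrangian of each positive summand.
On the long summand it is trivial or irreducible.
By Lemma~\ref{lem:descent}, $g\in\Omega_2$ forces it to be trivial there, which has probability at most $1/\ell<1/(2r)$.

By Eq.~\eqref{eq:cycles}, the probability that the longest negative cycle length is $r$ and occurs at least $j$ times is at most $q_{k-jr}(r)/[j!(2r)^j]$.
Therefore
\[
\phi\leq q_k(t')+\sum_{r>t'}\left[\frac{q_{k-r}(r)}{4r^2}+\frac{q_{k-2r}(r)}{8r^2}\right].
\]
Both numerators are at most $3\sqrt{r/k}$, by Lemma~\ref{lem:cycles} when $r\leq k/9$ and trivially otherwise.
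Using $t'\leq3t$ and $\sum_{r>3}r^{-3/2}\leq2/\sqrt3$, we obtain
\[
\phi\leq2\sqrt{3t/k}+\frac{9}{4\sqrt{3k}}<5\sqrt{t/k}.\qedhere
\]
\end{proof}

\section*{Discussion}
For a fixed partition, the question of whether block gates and block permutations can realize the full logical Clifford group of a stabilizer code is now settled in every dimension: they can exactly when $t\geq k$ or $d$ is a perfect square.
In prime dimension, full Clifford control with small blocks requires a different resource, such as several partitions~\cite{tansuwannont,albert}, and non-Clifford physical gates are no substitute.
Three problems are left unresolved.
First, Theorem~\ref{thm:char} allows the code to change, and our constructions have exponential length, for instance $d^{2k}$ before concatenation in the square case.
How short can these codes be, and can non-Clifford physical gates shorten them?
Second, what is the largest realizable group for qubits when $t\geq2$?
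Our proof of Theorem~\ref{thm:max} does not cover this case, because $\Sp(2k,2)$ has large irreducible orthogonal subgroups.
Third, is there an analog of admissibility for groups that contain non-Clifford logical gates?

\section*{Acknowledgments}
This work was prompted by the questions raised in Refs.~\cite{cg,zyd}.
The proofs and the manuscript were produced by the AI assistant Claude (Anthropic).
No result relies on numerical experiments.

\end{document}
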